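\documentclass[reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\bu}{{\bf u}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bh}{{\bf h}}
\newcommand{\dn}{\partial_{\bf n}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ddt}{\frac{\rm d}{{\rm d}t}}

\begin{document}
\title[NSCH equations with moving contact lines]{A short proof of local well-posedness for the Navier-Stokes/Cahn-Hilliard equations with moving contact lines in a channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it Keywords}: Navier-Stokes/Cahn-Hilliard equations; moving contact line; relaxation boundary condition; Galerkin method; compatibility condition}
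\thanks{{\it AMS Subject Classification}: 35A01, 35Q35, 76D03, 76T05}

\begin{abstract}
We consider the Navier-Stokes/Cahn-Hilliard system in a two-dimensional channel, with the generalized Navier and relaxation boundary conditions of Qian-Wang-Sheng. We give a short proof of the theorem of Ding-Li-Lin-Yan on local existence and uniqueness of strong solutions. The system is written as one evolution equation of Navier-Stokes type in $L^2\times H^1$ and is solved directly by Galerkin's method. A single monotonicity inequality then gives both uniqueness and regularity in time. One hypothesis of the original theorem turns out to be superfluous. On the other hand, its conclusion forces a compatibility condition which is missing from its statement. We prove that this condition is necessary and sufficient, and that when it fails there is still a unique solution, which has the asserted regularity away from $t=0$.
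\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Formulation of the problem}
Let $\Omega=\mathbb{T}\times(-1,1)$ be a periodic channel with walls $\Gamma=\mathbb{T}\times\{\pm1\}$ and outer normal ${\bf n}=(0,n_2)$, $n_2=\pm1$. A mixture of two incompressible fluids in $\Omega$, with velocity $\bu=(u_1,u_2)$, pressure $p$, phase field $\phi$ and chemical potential $\mu$, is governed by the Navier-Stokes/Cahn-Hilliard (NSCH) system
\begin{equation}\label{NSCH}
\begin{cases}
\bu_t+\bu\cdot\nabla\bu+\nabla p=\Delta\bu+\mu\nabla\phi,\\
{\rm div}\,\bu=0,\\
\phi_t+\bu\cdot\nabla\phi=\Delta\mu,\\
\mu=-\Delta\phi+f(\phi),
\end{cases}\qquad\text{in }\Omega .
\end{equation}
Here $\Delta\bu={\rm div}(\nabla\bu+\nabla^\top\bu)$ is the viscous force. To let the contact line move, Qian-Wang-Sheng \cite{QWS03,QWS06} imposed
\begin{equation}\label{BC}
\begin{cases}
u_2=0,\\
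\dn\mu=0,\\
\beta u_1+\dn u_1=\cL(\phi)\,\phi_x,\\
\phi_t+u_1\phi_x=-\cL(\phi),
\end{cases}\qquad\text{on }\Gamma,
\end{equation}
where $\beta>0$ and $\cL(\phi)=\dn\phi+\gamma'(\phi)$. The third line is the generalized Navier boundary condition (GNBC), and the fourth is the relaxation boundary condition. With the normalization of \cite{DLLY}, the bulk nonlinearity and the wall energy are
\[
f(s)=s^3-s,\qquad \gamma(s)=-\sin(\pi s/2).
\]
Our proof uses only that $f$ and $\gamma$ are smooth. We prescribe
\begin{equation}\label{IC}
(\bu,\phi)|_{t=0}=(\bu_0,\phi_0),
\end{equation}
and write $\mu_0=-\Delta\phi_0+f(\phi_0)$.

\subsection{Literature review}
For no-slip and Neumann conditions, the theory of \eqref{NSCH} is well developed; see Boyer \cite{Boyer} and Abels \cite{Abels}. When a surface diffusion is added to $\cL(\phi)$, global weak solutions with GNBC were obtained by Gal-Grasselli-Miranville \cite{GGM} and, for unequal densities, by Gal-Grasselli-Wu \cite{GGW}. Without surface diffusion, Chen-Wang-Xu \cite{CWX} solved the Cahn-Hilliard equation in the absence of flow.

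The full problem \eqref{NSCH}--\eqref{IC} was treated by Ding-Li-Lin-Yan \cite{DLLY}, which is the work closest to ours. They add three artificial terms depending on a parameter $\delta$. The regularized system is solved by a contraction argument built on four linear problems, and a hierarchy of higher order estimates uniform in $\delta$ then allows $\delta\to0$. Li-Yan-Yin \cite{LYY} adapted this regularization to the Navier-Stokes/Allen-Cahn system. We do not know of any other proof of the theorem of \cite{DLLY}.

\subsection{Main result}
Spaces written without a domain are taken over $\Omega$. As in \cite{DLLY}, put
\[
\mathbb{D}=\{(\bu,\phi)\in H^2\times H^3 \mid \eqref{NSCH}_2\text{ and }\eqref{BC}_{1,2,3}\text{ hold}\}.
\]
By a \emph{strong solution} on a time interval $I$ we mean a pair $(\bu,\phi)$ with
\begin{equation}\label{class}
\begin{aligned}
&\bu\in L^\infty(I;H^2)\cap L^2(I;H^3), &&\bu_t\in L^\infty(I;L^2)\cap L^2(I;H^1),\\
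&\phi\in L^\infty(I;H^3),\quad \Delta\phi\in L^2(I;H^2), &&\phi_t\in L^\infty(I;H^1)\cap L^2(I;H^2),\\
&\mu\in L^\infty(I;H^3)\cap L^2(I;H^4), &&\mu_t\in L^2(I;H^1),
\end{aligned}
\end{equation}
which satisfies \eqref{NSCH} and \eqref{BC} almost everywhere, for some $p\in L^2(I;H^1)$. If $I=(0,T)$, we also require \eqref{IC}. This is the class of \cite{DLLY}. Weak solutions are introduced in Definition \ref{def}.

\begin{theorem}\label{TH}
Let $(\bu_0,\phi_0)\in\mathbb{D}$ and $\mu_0\in H^3$. There is $T_0>0$, depending on the data, such that the following hold for problem \eqref{NSCH}--\eqref{IC}.
\begin{enumerate}
\item[(i)] If
\begin{equation}\label{comp}
\Delta\mu_0+\cL(\phi_0)=0\quad\text{on }\Gamma,
\end{equation}
then there is a unique strong solution on $(0,T_0)$.
\item[(ii)] If \eqref{comp} fails, then there is no strong solution on $(0,T)$ for any $T>0$.
\item[(iii)] In either case there is a unique weak solution on $[0,T_0]$, and it is a strong solution on $(\tau,T_0)$ for every $\tau\in(0,T_0)$.
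\end{enumerate}
\end{theorem}

\begin{remark}\label{R1}
Theorem 1.1 of \cite{DLLY} asserts the conclusion of (i) when $(\bu_0,\phi_0)\in\mathbb{D}$, $\mu_0\in H^3$ and $\partial_x^2\phi_0\in H^2$. It does not list \eqref{comp}, and read literally it is false. Indeed, $\bu_0=0$, $\phi_0=0$ satisfies these three hypotheses, while $\Delta\mu_0+\cL(\phi_0)=\gamma'(0)=-\pi/2$, so (ii) applies. Condition \eqref{comp} is just the value at $t=0$ of the identity $\Delta\mu=-\cL(\phi)$ on $\Gamma$, on which the estimates of \cite{DLLY} rest. Thus (i) proves the assertion of \cite{DLLY} for all data for which it is true, and (iii) covers the remaining data.
\end{remark}

\begin{remark}
The hypothesis $\partial_x^2\phi_0\in H^2$ is not needed. The time $T_0$ is bounded below in terms of $\beta$, $\|\bu_0\|_{H^2}$ and $\|\phi_0\|_{H^3}$.
\end{remark}

Section \ref{sec2} explains the method and sets up the weak formulation. The a priori estimates are proved in Section \ref{sec3}, and the solution is constructed in Section \ref{sec4}. Section \ref{sec5} completes the proof of Theorem \ref{TH}.

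\section{Key ideas of proof and some preliminaries}\label{sec2}

\subsection{Key ideas of proof}
We make three observations.

First, take the $H^1$ inner product of $\phi_t$ with a function $\psi$. By Green's formula, this tests the bulk equation with $\psi-\Delta\psi$ and the relaxation condition with $\dn\psi$, and these two test functions can be chosen independently. The whole problem thereby becomes one equation for $z=(\bu,\phi)$ in $L^2\times H^1$. Its linear part is symmetric and nonnegative, so its eigenfunctions form a Galerkin basis, and no regularization is needed.

Second, the three convection terms, the capillary force and the quadratic part of the Young stress $\cL(\phi)\phi_x$ combine into one antisymmetric trilinear form. This form obeys two bounds involving only tangential derivatives (Lemma \ref{Lb}). Two energy estimates therefore suffice to construct a solution.

Third, the same bounds give a monotonicity inequality. Comparing the solution with another solution gives uniqueness. Comparing it with its time shifts and with its initial value gives the bounds on $z_t$, so the equations are never differentiated in time. The rest of \eqref{class} is elliptic regularity for the Laplacian.

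Several ingredients are borrowed. The boundary damping $\|\dn\phi\|^2_{L^2(\Gamma)}$ produced by the $H^1$ test, the recovery of normal derivatives from tangential ones, and the use of the vorticity all appear in \cite{DLLY}. Our inequality \eqref{mono} refines the uniqueness estimate given there. The functional setting imitates the classical one for the Navier-Stokes equations \cite{Temam}. Inequalities like \eqref{mono} are known as local monotonicity \cite{Liu}, and the comparison with time shifts comes from nonlinear semigroup theory \cite{Kato}. Mixed norms are used as in the theory of anisotropic fluids \cite{CDGG}. No result of \cite{DLLY} is used below.

\subsection{Some preliminaries}
We write $(\cdot,\cdot)$ and $(\cdot,\cdot)_\Gamma$ for the inner products of $L^2$ and $L^2(\Gamma)$; the latter also denotes the duality between $H^{1/2}(\Gamma)$ and $H^{-1/2}(\Gamma)$. Constants $C$ may depend on $\beta,f,\gamma$, and constants $C_R$ also on $R$. Let
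\[
H^1_\sigma=\{\bv\in H^1\mid {\rm div}\,\bv=0,\ v_2|_\Gamma=0\},
\]
and let $L^2_\sigma$ be its closure in $L^2$. The orthogonal complement of $L^2_\sigma$ is $\nabla H^1$.

We freely use the Sobolev, trace and interpolation theorems \cite{LM}. In particular, $\|h\|_{L^4}^2\le C\|h\|_{L^2}\|h\|_{H^1}$ and $H^{1/2}(\Gamma)\subset L^4(\Gamma)$, and the spaces $H^2$, $H^3$, $H^{3/2}(\Gamma)$ are algebras. We also use elliptic regularity: if $m\ge0$ is an integer, $h\in H^1$, $\Delta h\in H^m$, and either $h|_\Gamma\in H^{m+3/2}(\Gamma)$ or $\dn h\in H^{m+1/2}(\Gamma)$, then $h\in H^{m+2}$, with the corresponding estimate. The one-dimensional Sobolev inequalities give
\begin{equation}\label{mixed}
\|h\|_{L^\infty_xL^2_y}\le C(\|h\|_{L^2}+\|h_x\|_{L^2}),\qquad
\|h\|_{L^2_xL^\infty_y}\le C\|h\|_{H^1},\qquad
\|h\|_{L^2_xL^4_y}\le C\|h\|_{H^{1/4}},
\end{equation}
where the norm in $y$ is taken first. Fourier series give
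\begin{equation}\label{half}
|(h_x,k)_\Gamma|\le C\|h\|_{H^{1/2}(\Gamma)}\|k\|_{H^{1/2}(\Gamma)}.
\end{equation}

\begin{lemma}\label{Lprod}
Put $\|h\|_*=\|h\|_{H^1}+\|h_x\|_{H^1}$. Then $\|h\|_{L^\infty}\le C\|h\|_*$ and $\|hk\|_{H^1}\le C\|h\|_*\|k\|_{H^1}$. If $G$ is smooth and $\|h\|_*\le R$, then $\|G(h)k\|_{H^1}\le C_{R,G}\|k\|_{H^1}$.
\end{lemma}

\begin{proof}[\bf Proof]
Let $[h]=\|h\|_{L^\infty}+\|\nabla h\|_{L^\infty_xL^2_y}$. Apply the first inequality of \eqref{mixed} to $h$ and $\nabla h$, and then the Sobolev inequality in $y$. This gives $[h]\le C\|h\|_*$. The second inequality of \eqref{mixed} gives $\|hk\|_{H^1}\le C[h]\|k\|_{H^1}$. Finally, $[G(h)]\le C_{R,G}$ by the chain rule.
\end{proof}

Let $J=1-\Delta$. For $\psi\in H^1$ with $J\psi\in L^2$, the normal derivative $\dn\psi\in H^{-1/2}(\Gamma)$ is defined by Green's formula
\begin{equation}\label{green}
(h,\psi)_{H^1}=(h,J\psi)+(h,\dn\psi)_\Gamma,\qquad h\in H^1 .
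\end{equation}
Set
\[
W=\{\psi\in H^1\mid J\psi\in H^1,\ \dn\psi\in L^2(\Gamma)\},\qquad
\|\psi\|_W^2=\|\psi\|_{H^1}^2+\|\nabla J\psi\|_{L^2}^2+\|\dn\psi\|_{L^2(\Gamma)}^2 .
\]

\begin{lemma}\label{LW}
The map $\psi\mapsto(J\psi,\dn\psi)$ is an isomorphism of $W$ onto $H^1\times L^2(\Gamma)$. Moreover, $H^3\subset W\subset H^{3/2}$ continuously.
\end{lemma}

\begin{proof}[\bf Proof]
Taking $h=1$ in \eqref{green} bounds the mean of $J\psi$, so the map is bounded by Poincar\'e's inequality. Its inverse is the solution operator of the Neumann problem for $J$. This operator is bounded from $L^2\times H^{-1/2}(\Gamma)$ to $H^1$ by the Lax-Milgram lemma, and from $L^2\times H^{1/2}(\Gamma)$ to $H^2$ by elliptic regularity. By interpolation it maps $L^2\times L^2(\Gamma)$ to $H^{3/2}$. The inclusion $H^3\subset W$ is clear.
\end{proof}

The next lemma is the familiar regularity of the Stokes problem with slip. We include the proof for the channel.

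\begin{lemma}\label{LStokes}
Let $m\in\{0,1\}$, $\bh\in H^m$ and $k\in H^{m+1/2}(\Gamma)$. Suppose that $\bu\in H^1_\sigma$ satisfies
\[
(\nabla\bu,\nabla\bv)=(\bh,\bv)+(k,v_1)_\Gamma\qquad\text{for all }\bv\in H^1_\sigma .
\]
Then $\|\bu\|_{H^{m+2}}\le C(\|\bu\|_{L^2}+\|\bh\|_{H^m}+\|k\|_{H^{m+1/2}(\Gamma)})$. Moreover, $\dn u_1=k$ on $\Gamma$, and $-\Delta\bu+\nabla p=\bh$ for some $p\in H^1$.
\end{lemma}

\begin{proof}[\bf Proof]
Let $\omega={\rm curl}\,\bu=\partial_xu_2-\partial_yu_1$. For $\Psi\in H^2\cap H^1_0$, take $\bv=(-\Psi_y,\Psi_x)$. Since the walls are flat, $(\nabla\bu,\nabla\bv)=({\rm curl}\,\bu,{\rm curl}\,\bv)$. Hence
\[
(\omega,\Delta\Psi)=-\langle{\rm curl}\,\bh,\Psi\rangle-(n_2k,\dn\Psi)_\Gamma .
\]
The solution $\tilde\omega\in H^{m+1}$ of the Dirichlet problem $-\Delta\tilde\omega={\rm curl}\,\bh$, $\tilde\omega|_\Gamma=-n_2k$ satisfies the same identity. As $\Delta\Psi$ ranges over all of $L^2$, we get $\omega=\tilde\omega$. Now $\Delta u_2=\omega_x$ and $u_2|_\Gamma=0$ give $u_2\in H^{m+2}$. Then $\nabla u_1=(-\partial_yu_2,\partial_xu_2-\omega)\in H^{m+1}$, and the estimate follows. On $\Gamma$ we have $\dn u_1=-n_2\omega=k$. Integrating by parts, we see that $\bh+\Delta\bu$ is orthogonal to $H^1_\sigma$, so it is a gradient.
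\end{proof}

\subsection{Weak formulation}
Throughout, $z=(\bu,\phi)$, $\tilde z=(\tilde\bu,\tilde\phi)$ and $w=(\bv,\psi)$. Define
\[
\HH=L^2_\sigma\times H^1,\qquad \VV=H^1_\sigma\times W,
\]
\[
a(z,w)=(\nabla\bu,\nabla\bv)+\beta(u_1,v_1)_\Gamma+(\nabla J\phi,\nabla J\psi)+(\dn\phi,\dn\psi)_\Gamma .
\]
The Hilbert norms of $\HH$ and $\VV$ are
\[
|z|^2=\|\bu\|_{L^2}^2+\|\phi\|_{H^1}^2,\qquad \|z\|^2=|z|^2+a(z,z).
\]
By Lemma \ref{LW}, the embedding $\VV\subset\HH$ is dense and compact. We identify $\HH$ with its dual, so that $\VV\subset\HH\subset\VV'$, and write $\langle\cdot,\cdot\rangle$ for the duality. We need two facts about $L^2(0,T;\VV)\cap H^1(0,T;\VV')$, from \cite[Ch.~III, Lemma 1.2 and Theorem 2.1]{Temam}. Its elements belong to $C([0,T];\HH)$ and satisfy $\ddt|z|^2=2\langle z_t,z\rangle$. Its embedding into $L^2(0,T;\HH)$ is compact (the Aubin-Lions lemma).

Translations in $x$ are unitary on $\HH$ and on $\VV$. For $k\ge1$, let $\HH_k$ and $\VV_k$ be the subspaces on which
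\[
|z|_k^2=|z|^2+|\partial_x^kz|^2,\qquad \|z\|_k^2=\|z\|^2+\|\partial_x^kz\|^2
\]
are finite. Fourier series in $x$ give
\begin{equation}\label{interp}
|z_x|^2\le|z|\,|z_{xx}|,\qquad \|z_x\|^2\le\|z\|\,\|z_{xx}\| .
\end{equation}
In particular, $|z|_1+|z_x|_1\le C|z|_2$. Note also that $\|\phi\|_*\le C|z|_1$ and $\|\bu\|_*\le C\|z\|_1$.

For $z\in\VV_1$, with $\mu=-\Delta\phi+f(\phi)$, define $\cA(z)\in\VV'$ by
\begin{equation}\label{A}
\begin{aligned}
\langle\cA(z),w\rangle={}&(\nabla\bu,\nabla\bv)+(\bu\cdot\nabla\bu-\mu\nabla\phi,\bv)+(\beta u_1-\cL(\phi)\phi_x,v_1)_\Gamma\\
&+(\bu\cdot\nabla\phi,J\psi)+(\nabla\mu,\nabla J\psi)+(u_1\phi_x+\cL(\phi),\dn\psi)_\Gamma .
\end{aligned}
\end{equation}
This functional is bounded; see \eqref{Abound} below.

\begin{definition}\label{def}
A \emph{weak solution} on $[0,T]$ is a function $z\in L^\infty(0,T;\HH_1)\cap L^2(0,T;\VV_1)$ with $z_t\in L^2(0,T;\VV')$ and
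\begin{equation}\label{eq}
z_t+\cA(z)=0,\qquad z(0)=z_0:=(\bu_0,\phi_0).
\end{equation}
\end{definition}

Suppose that $z_t(t)\in\HH$. Then $\langle z_t,w\rangle=(\bu_t,\bv)+(\phi_t,J\psi)+(\phi_t,\dn\psi)_\Gamma$ by \eqref{green}. By Lemma \ref{LW}, the functions $\bv$, $J\psi$ and $\dn\psi$ can be chosen independently. So at such a time the equation $z_t+\cA(z)=0$ is equivalent to
\begin{align}
(\nabla\bu,\nabla\bv)&=(\mu\nabla\phi-\bu\cdot\nabla\bu-\bu_t,\bv)+(\cL(\phi)\phi_x-\beta u_1,v_1)_\Gamma &&\text{for all }\bv\in H^1_\sigma,\label{w1}\\
(\nabla\mu,\nabla\chi)&=-(\phi_t+\bu\cdot\nabla\phi,\chi)&&\text{for all }\chi\in H^1,\label{w2}\\
\phi_t&=-u_1\phi_x-\cL(\phi)&&\text{on }\Gamma.\label{w3}
\end{align}
A strong solution on $(0,T)$ satisfies \eqref{w1}--\eqref{w3} by integration by parts, and \eqref{class} places it in $L^\infty(0,T;\HH_2)\cap L^2(0,T;\VV_1)$. Hence every strong solution on $(0,T)$ is a weak solution.

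\section{A priori estimates}\label{sec3}

The following proposition contains the three inequalities for $\cA$ on which the construction rests.

\begin{proposition}\label{Pmain}
Let $R>0$, and let $z,\tilde z\in\VV_1$ satisfy $|z|_1\le R$ and $|\tilde z|_1\le R$. Then
\begin{align}
2\langle\cA(z)-\cA(\tilde z),z-\tilde z\rangle&\ge\|z-\tilde z\|^2-C_R(1+\|\tilde z\|_1^2)\,|z-\tilde z|^2,\label{mono}\\
2\langle\cA(z),z-w\rangle&\ge\|z\|^2-C_R&&\text{if }\|w\|\le R,\label{coer0}\\
2\langle\cA(z),\partial_x^4z\rangle&\ge\|z_{xx}\|^2-C_R(1+\|z\|^2)&&\text{if }z\in\VV_4,\ |z|_2\le R.\label{coer2}
\end{align}
\end{proposition}

To prove it, we split $\cA$ into three parts. Put $g(s)=f(s)-s$, so that $\mu=J\phi+g(\phi)$, and define
\begin{align*}
c(\bv,\phi,\psi)&=(\bv\cdot\nabla\phi,J\psi)+(v_1\phi_x,\dn\psi)_\Gamma,\\
b(z,\tilde z,w)&=(\bu\cdot\nabla\tilde\bu,\bv)+c(\tilde\bu,\phi,\psi)-c(\bv,\phi,\tilde\phi),\\
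\langle F(z),w\rangle&=(\nabla g(\phi),\nabla J\psi)+(\gamma'(\phi),\dn\psi)_\Gamma-(\partial_x\gamma(\phi),v_1)_\Gamma .
\end{align*}
Since $g(\phi)\nabla\phi$ is a gradient, it is orthogonal to $\bv$. Therefore \eqref{A} reads
\begin{equation}\label{split}
\langle\cA(z),w\rangle=a(z,w)+b(z,z,w)+\langle F(z),w\rangle .
\end{equation}

\begin{lemma}\label{Lb}
For $z\in\VV_1$ and $\tilde z,w\in\VV$, we have $b(z,w,w)=0$ and
\begin{equation}\label{b1}
|b(z,\tilde z,w)|\le C|z|_1\|\tilde z\|\,\|w\| .
\end{equation}
If also $w\in\VV_1$, then
\begin{equation}\label{b2}
|b(w,z,w)|\le C\|z\|_1\,|w|\,\|w\| .
\end{equation}
\end{lemma}

\begin{proof}[\bf Proof]
In $b(z,w,w)$ the two terms containing $c$ cancel, and $(\bu\cdot\nabla\bv,\bv)=0$. Next, \eqref{b1} follows from
\[
|(\bu\cdot\nabla\tilde\bu,\bv)|\le\|\bu\|_{L^\infty_xL^2_y}\|\nabla\tilde\bu\|_{L^2}\|\bv\|_{L^2_xL^\infty_y}\le C|z|_1\|\tilde z\|\,\|w\|
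\]
and
\begin{align*}
|c(\bv,\phi,\psi)|&\le\|\bv\|_{L^4}\|\nabla\phi\|_{L^2}\|J\psi\|_{L^4}+\|v_1\|_{L^4(\Gamma)}\|\phi_x\|_{L^4(\Gamma)}\|\dn\psi\|_{L^2(\Gamma)}\\
&\le C\|\bv\|_{H^1}\|\phi\|_*\|\psi\|_W .
\end{align*}

For \eqref{b2}, we estimate the three terms of
\[
b(w,z,w)=(\bv\cdot\nabla\bu,\bv)+c(\bu,\psi,\psi)-c(\bv,\psi,\phi).
\]
The first is at most $\|\nabla\bu\|_{L^2}\|\bv\|_{L^4}^2\le C\|z\|\,|w|\,\|w\|$.

For the second, note that $\psi\in H^2$, because $\psi_x$ and $\Delta\psi$ lie in $H^1$. By Lemma \ref{Lprod}, $\bu\cdot\nabla\psi$ belongs to $H^1$, and its trace is $u_1\psi_x$. Since $\int_\Omega\bu\cdot\nabla(\psi^2+|\nabla\psi|^2)=0$, formula \eqref{green} gives
\[
c(\bu,\psi,\psi)=(\bu\cdot\nabla\psi,\psi)_{H^1}=\sum_{i,j}\int_\Omega\partial_iu_j\,\partial_i\psi\,\partial_j\psi\,{\rm d}x{\rm d}y .
\]
By \eqref{mixed}, interpolation and Lemma \ref{LW},
\[
|c(\bu,\psi,\psi)|\le\|\nabla\bu\|_{L^\infty_xL^2_y}\|\nabla\psi\|^2_{L^2_xL^4_y}
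\le C\|z\|_1\|\psi\|_{H^1}\|\psi\|_{H^{3/2}}\le C\|z\|_1|w|\,\|w\| .
\]

For the third, we use \eqref{half}. Multiplication by a function in $H^1(\Gamma)$ is bounded on $L^2(\Gamma)$ and on $H^1(\Gamma)$, hence on $H^{1/2}(\Gamma)$. Thus
\begin{align*}
|c(\bv,\psi,\phi)|&\le\|\bv\|_{L^4}\|\nabla\psi\|_{L^2}\|J\phi\|_{L^4}+C\|\psi\|_{H^{1/2}(\Gamma)}\|v_1\|_{H^{1/2}(\Gamma)}\|\dn\phi\|_{H^1(\Gamma)}\\
&\le C\|z\|_1|w|\,\|w\| .\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{LF}
If $|z|_1\le R$ and $|\tilde z|_1\le R$, then
\[
\|F(z)\|_{\VV'}\le C_R,\qquad \|F(z)-F(\tilde z)\|_{\VV'}\le C_R|z-\tilde z| .
\]
If $|z|_2\le R$ and $w\in\VV_2$, then $|\langle F(z),w_{xx}\rangle|\le C_R\|w\|$.
\end{lemma}

\begin{proof}[\bf Proof]
By \eqref{half} and the trace theorem, $F(z)$ is the image of $(g(\phi),\gamma'(\phi),\gamma(\phi))$ under a bounded linear map $(H^1)^3\to\VV'$, and this map commutes with translations in $x$. So it suffices to bound in $H^1$, for smooth $G$, the functions
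\[
G(\phi),\qquad G(\phi)-G(\tilde\phi)=\int_0^1G'\big(s\phi+(1-s)\tilde\phi\big)(\phi-\tilde\phi)\,{\rm d}s,\qquad
\partial_x^2G(\phi)=G'(\phi)\phi_{xx}+G''(\phi)\phi_x^2 .
\]
Lemma \ref{Lprod} does this in each case. For the last one we use $\|\phi_x^2\|_{H^1}\le C\|\phi_x\|_*\|\phi_x\|_{H^1}\le C|z|_2^2$.
\end{proof}

In particular,
\begin{equation}\label{Abound}
\|\cA(z)\|_{\VV'}\le C_R(1+\|z\|)\qquad\text{if }z\in\VV_1,\ |z|_1\le R .
\end{equation}

\begin{proof}[\bf Proof of Proposition \ref{Pmain}]
Let $\zeta=z-\tilde z$. Since $b(z,\zeta,\zeta)=0$, we have $b(z,z,\zeta)-b(\tilde z,\tilde z,\zeta)=b(\zeta,\tilde z,\zeta)$. By \eqref{b2} and Lemma \ref{LF},
\[
\langle\cA(z)-\cA(\tilde z),\zeta\rangle\ge\|\zeta\|^2-|\zeta|^2-C_R(1+\|\tilde z\|_1)\,|\zeta|\,\|\zeta\| ,
\]
and Young's inequality gives \eqref{mono}.

Since $b(z,z,z)=0$, Lemma \ref{LF} and \eqref{Abound} give $\langle\cA(z),z-w\rangle\ge\|z\|^2-C_R(1+\|z\|)$. This implies \eqref{coer0}.

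Finally, we integrate by parts twice in $x$ and use $b(z,z_{xx},z_{xx})=0$. By Lemmas \ref{Lb} and \ref{LF},
\begin{align*}
\langle\cA(z),\partial_x^4z\rangle&=a(z_{xx},z_{xx})+b(z_{xx},z,z_{xx})+2b(z_x,z_x,z_{xx})+\langle F(z),\partial_x^4z\rangle\\
&\ge\|z_{xx}\|^2-R^2-C_R(1+\|z\|_1)\|z_{xx}\|\\
&\ge\tfrac34\|z_{xx}\|^2-C_R(1+\|z\|^2+\|z_x\|^2).
\end{align*}
By \eqref{interp}, $C_R\|z_x\|^2\le\frac14\|z_{xx}\|^2+C_R^2\|z\|^2$, and \eqref{coer2} follows.
\end{proof}

\section{Construction of solutions to the NSCH problem}\label{sec4}

\subsection{Galerkin approximation}

\begin{proposition}\label{Pex}
Let $z_0\in\HH_2\cap\VV$. There are $T_0>0$, depending only on $\beta$ and on a bound for $|z_0|_2+\|z_0\|$, and a weak solution $z$ on $[0,T_0]$ with
\[
z\in L^\infty(0,T_0;\HH_2)\cap L^2(0,T_0;\VV_2).
\]
\end{proposition}

\begin{proof}[\bf Proof]
{\bf Step 1. The approximate problem.}
The form $a$ is symmetric and nonnegative, and $\VV\subset\HH$ is compact. Hence $\HH$ and $\VV$ are both the orthogonal sum of the finite-dimensional eigenspaces of $a$. Let $E_n$ be the sum of the first $n$ eigenspaces, and let $P_n$ be the projection onto $E_n$. It is orthogonal in $\HH$ and in $\VV$, and it extends to a contraction of $\VV'$. Translations in $x$ preserve $a$, so they commute with $P_n$ and act on $E_n$ as a continuous group of matrices. Therefore $\partial_xE_n\subset E_n$, and $P_n$ commutes with $\partial_x$.

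By Lemmas \ref{Lb} and \ref{LF}, $P_n\cA$ is locally Lipschitz on $E_n$. Let $z^n$ be the maximal solution in $E_n$ of the ordinary differential equation
\begin{equation}\label{gal}
z^n_t+P_n\cA(z^n)=0,\qquad z^n(0)=P_nz_0 .
\end{equation}

{\bf Step 2. Uniform bounds.}
Fix $R$ with $R^2\ge3|z_0|_2^2+\|z_0\|^2+2$. Test \eqref{gal} with $z^n-P_nz_0$ and with $\partial_x^4z^n$. As long as $|z^n|_2\le R$, inequalities \eqref{coer0} and \eqref{coer2} give
\[
\ddt|z^n-P_nz_0|^2+\|z^n\|^2\le C_R,\qquad
\ddt|z^n_{xx}|^2+\|z^n_{xx}\|^2\le C_R(1+\|z^n\|^2).
\]
The first inequality yields $|z^n(t)-P_nz_0|^2+\int_0^t\|z^n\|^2{\rm d}s\le C_Rt$. Inserting this into the second, we obtain
\[
|z^n(t)|_2^2+\int_0^t\|z^n\|_2^2\,{\rm d}s\le3|z_0|_2^2+C_Rt .
\]
With this last constant, put $T_0=1/C_R$. For $t\le T_0$ the right side is at most $R^2-1$. By continuity, $z^n$ exists on $[0,T_0]$ and satisfies the bound there. By \eqref{Abound}, $z^n_t$ is bounded in $L^2(0,T_0;\VV')$.

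{\bf Step 3. Passage to the limit.}
A subsequence converges to some $z$, weakly in $L^2(0,T_0;\VV_2)\cap H^1(0,T_0;\VV')$ and weakly-$*$ in $L^\infty(0,T_0;\HH_2)$. In particular, $z(0)=z_0$. By the Aubin-Lions lemma and \eqref{interp}, it converges strongly in $L^2(0,T_0;\HH_1)$. Hence $F(z^n)\to F(z)$ in $L^2(0,T_0;\VV')$. For fixed $w\in E_m$, write
\[
b(z^n,z^n,w)-b(z,z,w)=b(z^n-z,z^n,w)+b(z,z^n-z,w).
\]
By \eqref{b1}, the first term tends to $0$ in $L^1(0,T_0)$, and the second tends to $0$ weakly in $L^2(0,T_0)$. Since $\bigcup_mE_m$ is dense in $\VV$, the limit satisfies \eqref{eq}.
\end{proof}

\subsection{Uniqueness and regularity in time}

\begin{proposition}\label{Ptime}
There is at most one weak solution $z$ on $[0,T]$ with given initial value, and it satisfies
\[
t\,z_t\in L^\infty(0,T;\HH)\cap L^2(0,T;\VV).
\]
If $z_0\in\VV_1$ and $\cA(z_0)\in\HH$, then $z_t\in L^\infty(0,T;\HH)\cap L^2(0,T;\VV)$.
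\end{proposition}

\begin{proof}[\bf Proof]
Let $\zeta$ be the difference between another solution of $z_t+\cA(z)=0$ in the class of Definition \ref{def} and $z$. Let $R$ bound both solutions in $\HH_1$. By \eqref{mono},
\begin{equation}\label{stab}
\ddt|\zeta|^2+\|\zeta\|^2\le K|\zeta|^2,\qquad K=C_R(1+\|z\|_1^2)\in L^1(0,T).
\end{equation}
Gronwall's inequality gives uniqueness.

The time shifts of $z$ solve the same equation, and \eqref{stab} is homogeneous in $\zeta$. Hence \eqref{stab} holds on $(0,T-\varepsilon)$ for
\[
\zeta=\zeta_\varepsilon:=\varepsilon^{-1}\big(z(\cdot+\varepsilon)-z\big).
\]
Multiply it by $t^2$ and use $2t|\zeta|^2\le\frac12t^2\|\zeta\|^2+2\|\zeta\|^2_{\VV'}$. This gives
\[
\ddt|t\zeta_\varepsilon|^2+\tfrac12\|t\zeta_\varepsilon\|^2\le K|t\zeta_\varepsilon|^2+2\|\zeta_\varepsilon\|_{\VV'}^2 .
\]
The norm of $\zeta_\varepsilon$ in $L^2(0,T-\varepsilon;\VV')$ is at most that of $z_t$ in $L^2(0,T;\VV')$. So $t\zeta_\varepsilon$ is bounded in $L^\infty(\HH)\cap L^2(\VV)$ uniformly in $\varepsilon$. Letting $\varepsilon\to0$ proves the claim on $t\,z_t$.

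Now suppose that $z_0\in\VV_1$ and $\cA(z_0)\in\HH$. The function $\eta=z-z_0$ satisfies $\eta_t+\cA(z)-\cA(z_0)=-\cA(z_0)$. By \eqref{mono} with $\tilde z=z_0$,
\[
\ddt|\eta|^2\le M|\eta|^2+2|\cA(z_0)|\,|\eta|,\qquad \eta(0)=0,
\]
where $M=C_R(1+\|z_0\|_1^2)$. Gronwall's inequality gives
\[
\sup_{[0,\varepsilon]}|\eta|^2\le2e^{MT}\varepsilon\,|\cA(z_0)|\sup_{[0,\varepsilon]}|\eta| .
\]
Thus $|\zeta_\varepsilon(0)|=\varepsilon^{-1}|\eta(\varepsilon)|\le2e^{MT}|\cA(z_0)|$. By \eqref{stab}, $\zeta_\varepsilon$ itself is now bounded in $L^\infty(\HH)\cap L^2(\VV)$, and we let $\varepsilon\to0$.
\end{proof}

\subsection{Regularity in space}

\begin{proposition}\label{Pspace}
Let $z$ be the solution of Proposition \ref{Pex}, and let $I=(\tau,T_0)$ with $0\le\tau<T_0$. If $z_t\in L^\infty(I;\HH)\cap L^2(I;\VV)$, then $z$ is a strong solution on $I$.
\end{proposition}

\begin{proof}[\bf Proof]
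All time norms are taken over $I$. Equations \eqref{w1}--\eqref{w3} hold for almost every $t\in I$. By assumption,
\[
\bu_t\in L^\infty(L^2)\cap L^2(H^1),\qquad \phi_t\in L^\infty(H^1),\qquad \Delta\phi_t\in L^2(H^1).
\]
Moreover, $z\in H^1(\VV)\cap L^2(\VV_2)\subset L^\infty(\VV_1)$. This inclusion follows from $\big|\ddt\|z_x\|^2\big|\le2\|z_t\|\,\|z_{xx}\|$, applied to the Fourier truncations of $z$ in $x$. In particular, $\bu\in L^\infty(H^1\cap L^\infty)$ by Lemma \ref{Lprod}.

{\bf Step 1. The phase field.}
Since $z\in L^\infty(\HH_2\cap\VV)$, the functions $\phi$, $\phi_x$, $\phi_{xx}$ and $\phi_{yy}=\Delta\phi-\phi_{xx}$ all lie in $L^\infty(H^1)$. Hence $\phi\in L^\infty(H^3)$. Consequently,
\[
\mu,\ \mu\nabla\phi\in L^\infty(H^1),\qquad \cL(\phi),\ \phi_x\in L^\infty(H^{3/2}(\Gamma)),\qquad
\mu_t=-\Delta\phi_t+f'(\phi)\phi_t\in L^2(H^1).
\]

{\bf Step 2. The velocity.}
We have $\bu\cdot\nabla\bu\in L^\infty(L^2)$, so Lemma \ref{LStokes} with $m=0$ applies to \eqref{w1}. It gives $\bu\in L^\infty(H^2)$, together with $\eqref{NSCH}_1$ and $\eqref{BC}_3$. Then $\bu\cdot\nabla\bu\in L^\infty(H^1)$ and $u_1\in L^\infty(H^{3/2}(\Gamma))$. The same lemma with $m=1$ gives $\bu\in L^2(H^3)$.

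{\bf Step 3. The remaining quantities.}
By \eqref{w3}, which is $\eqref{BC}_4$, the trace of $\phi_t$ lies in $L^\infty(H^{3/2}(\Gamma))$. Since $\Delta\phi_t\in L^2(L^2)$, Dirichlet regularity gives $\phi_t\in L^2(H^2)$. Next, \eqref{w2} says that $\dn\mu=0$ and
\[
\Delta\mu=\phi_t+\bu\cdot\nabla\phi\in L^\infty(H^1)\cap L^2(H^2).
\]
Neumann regularity gives $\mu\in L^\infty(H^3)\cap L^2(H^4)$. Finally, $\Delta\phi=f(\phi)-\mu\in L^\infty(H^3)$. All of \eqref{class} is proved.
\end{proof}

\section{Proof of Theorem \ref{TH}: local well-posedness}\label{sec5}

\begin{proof}[\bf Proof of Theorem \ref{TH}]
We have $\bu_0\in H^2$, $\phi_0\in H^3$ and $\Delta\phi_0=f(\phi_0)-\mu_0\in H^3$. Hence $z_0\in\HH_2\cap\VV_1$, and $|z_0|_2+\|z_0\|\le C(\|\bu_0\|_{H^2}+\|\phi_0\|_{H^3})$. Let $T_0$ and $z$ be given by Proposition \ref{Pex}. Propositions \ref{Ptime} and \ref{Pspace}, with $\tau>0$, prove (iii).

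To prove (i), put
\[
\bh_0=-\Delta\bu_0+\bu_0\cdot\nabla\bu_0-\mu_0\nabla\phi_0\in L^2,\qquad q_0=\bu_0\cdot\nabla\phi_0-\Delta\mu_0\in H^1 .
\]
Integrate by parts in \eqref{A}, using $\eqref{BC}_{1,2,3}$ for the data and then \eqref{green}. We obtain
\begin{align*}
\langle\cA(z_0),w\rangle&=(\bh_0,\bv)+(q_0,J\psi)+\big(q_0+\Delta\mu_0+\cL(\phi_0),\dn\psi\big)_\Gamma\\
&=(\bh_0,\bv)+(q_0,\psi)_{H^1}+\big(\Delta\mu_0+\cL(\phi_0),\dn\psi\big)_\Gamma .
\end{align*}
Under \eqref{comp} the last term vanishes, so $\cA(z_0)\in\HH$. By Propositions \ref{Ptime} and \ref{Pspace}, with $\tau=0$, the function $z$ is a strong solution on $(0,T_0)$. It is the only one, because strong solutions are weak solutions.

To prove (ii), suppose that $(\bu,\phi)$ is a strong solution on $(0,T)$. The trace of $\eqref{NSCH}_3$ and $\eqref{BC}_{1,4}$ give $\Delta\mu+\cL(\phi)=0$ on $\Gamma$ for almost every $t$. By \eqref{class}, $\phi\in C([0,T];H^2)$, and by interpolation
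\[
\mu\in L^\infty(0,T;H^3)\cap C([0,T];H^1)\subset C([0,T];H^{11/4}).
\]
Hence $\mu(0)=\mu_0$, and $\Delta\mu+\cL(\phi)$ is continuous on $[0,T]$ with values in $L^2(\Gamma)$. Letting $t\to0$ gives \eqref{comp}.
\end{proof}

\end{document}
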